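# Near-optimal hardness of weakly learning monotone juntas by small-depth circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Bshouty proved that, under the randomized Exponential Time Hypothesis, learning monotone $(\log n)$-juntas by DNF to error $1/(16n)$ takes time $n^{\Omega(\log\log n/\log\log\log n)}$. We raise this bound to $n^{(\log n)^{1-\eta}}$ for every $\eta>0$, nearly matching the $n^{O(\log n)}$ upper bound. We assume only the randomized Satisfiability Hypothesis, which is unaffected by the recent refutations of ETH. The bound holds for weak learning, and for hypotheses that are AND/OR circuits of any constant depth, or even of depth $(\log n)^{\gamma}$. It also applies to monotone decision trees and monotone DNF.

The proof is a deterministic reduction from 3SAT to the minimum distance problem for binary codes. The reduction has a gap of $k$ versus $2^{k^{\Omega(1)}}$ and nearly optimal length.

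## 1. Introduction

Logarithms are to base 2. A *$k$-junta* is a function on $\{0,1\}^n$ that depends on at most $k$ variables. A monotone $k$-junta has a decision tree and a monotone DNF of size at most $s=2^k$. Lower bounds for monotone $(\log s)$-juntas therefore apply to size-$s$ monotone decision trees, to size-$s$ monotone DNF, and to the non-monotone versions of all three classes.

Learning means distribution-free PAC learning from random examples. Both $(\log s)$-juntas and size-$s$ decision trees can be learned with DNF hypotheses in time $n^{O(\log s)}$ [EH89].

### 1.1 Previous results

Koch, Strassle and Tan [KST23] proved an $n^{\tilde\Omega(\log\log n)}$ lower bound for learning $(\log n)$-juntas by DNF to inverse-polynomial error, under randomized ETH. Bshouty [Bsh23] proved the bound $n^{\Omega(\log\log n/\log\log\log n)}$ for monotone targets. Both papers reach $n^{\Omega(\log s)}$ only by assuming an unproved conjecture on gap Set Cover, or by requiring the hypothesis to have size at most $s$.

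The most relevant later results are the following.

* Koch, Strassle and Tan [KST24] reduced the gap nearest codeword problem to weak learning of decision trees *by decision trees*. This gives superpolynomial lower bounds for that task.
* Guruswami and Ren [GR26] proved hardness of Set Cover with gap $k$ versus $\log n/\log\log n$; see also the independent work [LZ26]. Inserted into Bshouty's reduction, this gap certifies DNF size at most $n^{O((\log n)/k)}$, on instances solvable in time $n^{O(k)}$. So the direct combination cannot pass $n^{O(\sqrt{\log n})}$.
* Cavalar, de Rezende, Gray and Santhanam [CRGS26] proved an $n^{\Omega(\log n)}$ bound under randomized ETH for a different task, learning monotone *formulas* by *monotone* circuits.
* Vardi [Var26] excluded time $n^{o(\log n/(\log\log n)^2)}$ for learning $(\log n)$-juntas with arbitrary hypotheses, assuming exponential hardness of LWE. That cryptographic assumption is not known to follow from worst-case hardness of SAT.

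Preprints of October 2026 refute ETH by slightly subexponential algorithms; see [MIT26]. We therefore use the randomized form of the weaker hypothesis of Stearns and Hunt [SH90], which those algorithms leave standing.

> **Randomized Satisfiability Hypothesis (rSH).** For no $\varepsilon>0$ is there a bounded-error algorithm deciding 3SAT with $m$ clauses in time $2^{O(m^{1-\varepsilon})}$.

Randomized ETH implies rSH by the sparsification lemma [IPZ01]. Nothing below depends on the status of ETH.

### 1.2 New results

A *circuit* has AND and OR gates of unbounded fan-in, with literals and constants as inputs. DNFs, CNFs and decision trees can all be written as circuits of depth two.

Let $k,d,T$ be functions of $n$. A **$(k,d,T)$-learner** is a randomized algorithm with the following guarantee. For every monotone $k$-junta $f$ and every distribution $\mathcal D$ on $\{0,1\}^n$, it runs in time $T$ on examples labelled by $f$. With probability at least $2/3$ it writes down a circuit $\Psi$ of depth at most $d$ such that
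$$\Pr_{x\sim\mathcal D}[\Psi(x)=f(x)]\ge \frac12+\frac1T .$$
The circuit need not be monotone, and its size is limited only by the running time.

**Theorem 1.** Fix rationals $\beta>0$ and $0<\eta<1$, and let $k=\lfloor(\log n)^\beta\rfloor$. For every $\varepsilon>0$ there is $\gamma>0$ such that a $(k,\,k^\gamma,\,n^{k^{1-\eta}})$-learner yields a bounded-error algorithm for 3SAT with running time
$$2^{O\left(m^{\,1-\eta\beta/(1+\beta)+\varepsilon}\right)}.$$
Hence, under rSH, there is $\gamma>0$ for which no such learner exists.

The case $\beta=1$, that is $s=n$, is the setting in which Bshouty's main theorem is proved. There the two results compare as follows.

| | [Bsh23, Theorem 1] | Theorem 1 |
|---|---|---|
| Time lower bound | $n^{\Omega(\log\log n/\log\log\log n)}$ | $n^{(\log n)^{1-\eta}}$, for every $\eta>0$ |
| Assumption | randomized ETH | rSH |
| Hypotheses | DNF | circuits of depth $(\log n)^{\Omega_\eta(1)}$ |
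| Error allowed | $1/(16n)$ | $1/2-n^{-(\log n)^{1-\eta}}$ |

For juntas and decision trees, the power of $\log n$ in the exponent is optimal. We also obtain hardness for much smaller juntas from a parameterized assumption.

**Theorem 2.** Fix a rational $\beta>2$ and constants $d,C\ge1$. If there is a $(\lfloor(\log\log n)^\beta\rfloor,\,d,\,n^C)$-learner, then Clique, parameterized by clique size, has a bounded-error fixed-parameter algorithm.

As in [Bsh23], both theorems hold even if the learner knows the distribution, can sample it in polynomial time, and can compute the target on its support in polynomial time.

Both theorems come from a result about codes. Let $\mathcal C$ be a binary linear code with coordinates $0,1,\dots,N$, given by parity checks. Call $\mathcal C$ **$K$-light** if it contains the indicator vector of $\{0\}\cup I$ for some $I\subseteq[N]$ with $|I|\le K$. Say that it has **distance $>D$** if it has no nonzero word of weight at most $D$.

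**Theorem 3.**

**(a)** For every rational $\alpha\in(0,1)$ there are $\delta>0$ and $k_0$ with the following property. Given a 3CNF $\varphi$ with $m$ clauses and an integer $k$ with $k_0\le k\le m$, one can construct a code with $N\le 2^{m/k^{1-\alpha}}$. The code is $(k/2)$-light if $\varphi$ is satisfiable, and has distance $>2^{k^\delta}$ otherwise.

**(b)** Given a graph on $v\ge2$ vertices and integers $\kappa,r\ge2$ with $2^{r/2}>\kappa r^2$, one can construct a code with $N\le v^3\,2^{O((\kappa r)^4)}$. The code is $3000\kappa^3r^2$-light if the graph has a $\kappa$-clique, and has distance $>2^{r/2}$ otherwise.

Both constructions are deterministic. They take time polynomial in the input length and the stated bound on $N$.

Take $r$ to be a large constant power of $\kappa$ in (b). It follows that, for every $\varepsilon>0$, distinguishing minimum distance at most $K$ from distance $>2^{K^{1/2-\varepsilon}}$ is W[1]-hard. Constant-factor hardness under randomized reductions is due to [BBE+21]; for deterministic reductions see [HLLO26]. I know of no earlier gap for this problem that is exponential in a power of $K$.

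**Scope.** Theorem 1 has exponent $k^{1-\eta}$ rather than $\Omega(k)$, and it does not prove the Set Cover conjecture of [KST23]. It does not cover arbitrary hypotheses, since our targets agree with a parity on the support of the distribution. It is thus incomparable with Vardi's cryptographic result.

### 1.3 Method and credit

We encode a witness as a tuple of multivariate polynomials. A codeword assigns to each axis-parallel plane a list of candidate restrictions, including derivatives transverse to the plane. The parity checks say that lists agree modulo 2 where planes meet. Our main technical result, Theorem 8, shows that every such system of lists is *exactly* a sum of global solutions. This holds even for lists whose size is exponential in the number of derivatives.

Several ingredients are known.

* Lemma 6 is a form of the lossless expansion of multiplicity codes, due to Kalev and Ta-Shma [KT22]. Its proof adapts theirs.
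* The use of a third direction in Lemma 7 comes from plane tests [RS97, BS06, Vid15].
* The arithmetization uses routing and zero-testing ideas from short PCPs [PS94, BS08], with vector-valued polynomials as in [GLRSW25].
* Mod-2 indicator tables of polynomial evaluations also appear in OpenAI's 2026 hardness proof for the closest vector and nearest codeword problems.
* Drawing examples from a dual code follows [KST24].

Apart from textbook facts, the proofs use only one external result.

**Theorem 4 (Braverman [Bra10]).** There is an absolute constant $C_1$ such that the following holds for $S\ge4$ and $0<\epsilon\le1/2$. Suppose that every set of at most $(\log(S/\epsilon))^{C_1d^2}$ coordinates of a random string $x$ is uniformly distributed. Then every circuit of size at most $S$ and depth at most $d$ accepts $x$ with probability within $\epsilon$ of its acceptance probability on a uniform string.

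## 2. From codes to learning

**Lemma 5.** There is an absolute constant $C_0$ with the following property. Suppose there is a $(k,d,T)$-learner, and that
$$T\ge n\ge\max(2N,4),\qquad k\ge 2K,\qquad D\ge(\log T)^{C_0d^2}.$$
Then $K$-light codes can be distinguished from codes of distance $>D$, with bounded error, in time polynomial in $T$ and the input length.

*Proof.* Draw $(y,x_1,\dots,x_N)$ uniformly from $\mathcal C^\perp$. Form the example
$$e(x)=(x_1,\dots,x_N,\ \neg x_1,\dots,\neg x_N,\ 0,\dots,0)\in\{0,1\}^n$$
with label $y$. Run the learner for $T$ steps on independent examples of this kind. Reject unless it outputs a circuit $\Psi$ of depth at most $d$.

Using $O(T^2)$ fresh examples, estimate $\Pr[\Psi(e(x))=y]$ to within $1/(4T)$, with failure probability at most $0.01$. Accept if the estimate is at least $1/2+3/(4T)$.

Suppose $\mathcal C$ is $K$-light, with witness $I$. Then $y=\bigoplus_{i\in I}x_i$ always. So $y=f(e(x))$, where
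$$f(z)=\bigvee_{J\subseteq I,\ |J|\text{ odd}}\Big(\bigwedge_{i\in J}z_i\wedge\bigwedge_{i\in I\setminus J}z_{N+i}\Big).$$
This is a monotone $2K$-junta, so we accept with probability at least $0.66$.

Suppose $\mathcal C$ has distance $>D$. No nonempty sum of at most $D$ coordinates vanishes identically on $\mathcal C^\perp$. Hence every set of at most $D$ coordinates of $(y,x)$ is uniform. In particular $y$ is uniform, and conditioned on either value of $y$, every set of at most $D-1$ coordinates of $x$ is uniform.

The function $\Psi\circ e$ has a circuit of size $O(T)$ and depth at most $d$. For $C_0$ large enough, Theorem 4 applies to both conditional distributions with $\epsilon=1/(4T)$. Therefore
$$\Pr[\Psi(e(x))=y]=\tfrac12+\tfrac12\big(\mathbb E[\Psi(e(x))\mid y=1]-\mathbb E[\Psi(e(x))\mid y=0]\big)\le\tfrac12+\tfrac1{4T}.$$
We accept with probability at most $0.01$. Constantly many repetitions give bounded error. ∎

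The proof is unchanged if the learner is also given a basis of $\mathcal C^\perp$. It can then sample the distribution itself. In the light case it can also find, by Gaussian elimination, some word of $\mathcal C$ whose coordinate $0$ equals 1. That word computes the label on the whole support. This justifies the remark after Theorem 2.

**Proof of Theorem 1 from Theorem 3(a).** Choose a positive rational $\alpha<\min(1,1/\beta)$ so small that
$$\frac{1+\beta(1-\eta)}{1+\beta(1-\alpha)}\le 1-\frac{\eta\beta}{1+\beta}+\varepsilon .$$
Take $\delta$ from Theorem 3(a), and let $\gamma=\delta/3$.

Given a formula with $m$ clauses, let $\nu$ be the least positive integer with $(\nu-1)\lfloor\nu^\beta\rfloor^{1-\alpha}\ge m$. Put $n=2^\nu$ and $k=\lfloor \nu^\beta\rfloor$. Then $\nu=\Theta(m^{1/(1+\beta(1-\alpha))})$. Since $\alpha\beta<1$, we have $k_0\le k\le m$ for large $m$. Theorem 3(a) gives a code with $N\le n/2$, $K=k/2$ and $D=2^{k^\delta}$.

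Let $T=n^{k^{1-\eta}}$ and $d=k^\gamma$. Since $\log T=k^{O(1)}$,
$$(\log T)^{C_0d^2}=2^{O(k^{2\delta/3}\log k)}\le D$$
for large $m$. Lemma 5 now decides satisfiability in time $\mathrm{poly}(T,m)$. Finally,
$$\log T=\nu k^{1-\eta}=O\big(m^{(1+\beta(1-\eta))/(1+\beta(1-\alpha))}\big),$$
which gives the stated running time. For $\varepsilon<\eta\beta/(1+\beta)$ this contradicts rSH. ∎

**Proof of Theorem 2 from Theorem 3(b).** Given a graph on $v$ vertices and a clique size $\kappa$, put $n=v^4$, $T=n^C$ and $r=\lceil C'\log\log v\rceil$. Choose the constant $C'$ so that $2^{r/2}\ge(\log T)^{C_0d^2}$ for large $v$.

There is a computable function $v_0(\kappa)$ such that, for $v\ge v_0(\kappa)$,
$$2^{r/2}>\kappa r^2,\qquad 2N\le n,\qquad 6000\kappa^3r^2\le\lfloor(\log\log n)^\beta\rfloor .$$
For such $v$, Lemma 5 decides the instance in time $\mathrm{poly}(v)$. For smaller $v$, use brute force. ∎

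It remains to prove Theorem 3.

## 3. Gluing lists of polynomials modulo 2

### 3.1 Definitions

Fix integers $c\ge3$, $q\ge r\ge2$ and $B\ge1$. Fix a prime $p$ with
$$1000\,rq\le p\le2000\,rq,$$
and let $\mathbb F=\mathbb F_p$. Call a set **small** if it has fewer than $2^r/(rq)$ elements.

**Faces.** A *face* is a string $F\in(\mathbb F\cup\{*\})^c$. Coordinate $i$ is *free* if $F_i=*$, and *fixed* otherwise. The dimension of $F$ is its number of free coordinates, and a *plane* is a face of dimension 2. The *points* of $F$ are the $u\in\mathbb F^c$ that agree with $F$ on its fixed coordinates. If $i$ is free, $F^{i,z}$ is the face obtained by fixing it to $z$. The face with all coordinates free is written $\star$.

**Restrictions.** Let $V_F$ be the space of $B$-tuples of polynomials in $\mathbb F[X_1,\dots,X_c]$ that have degree $<q$ in each free variable and degree $<r$ in each fixed variable. For a free coordinate $i$, let
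$$\pi_{i,z}:V_F\to V_{F^{i,z}}$$
take the remainder modulo $(X_i-z)^r$ in each component. Restrictions in different coordinates commute. Composing them gives maps $\pi_F:V_\star\to V_F$.

The tuples $f$ and $\pi_{i,z}f$ agree on substituting $X_i=z$. Hence
$$\pi_{i,z}f=\pi_{i,z}g\ \text{ for at least } q\text{ values of }z\quad\Longrightarrow\quad f=g. \tag{1}$$

**Odd images.** For a map $\pi$ and a finite set $S$, the *odd image* $\pi[S]$ is the set of elements with an odd number of preimages in $S$. This operation is $\mathbb F_2$-linear on indicator vectors, and
$$\pi[S\triangle S']=\pi[S]\triangle\pi[S'],\qquad(\pi'\circ\pi)[S]=\pi'[\pi[S]],\qquad|\pi[S]|\le|S|.$$

**Constraints.** A **robust constraint** is a family of sets $A_F\subseteq V_F$, one for each face, with the following two properties for every $f\in V_F$ and every free $i$.

* **(R1)** If $f\in A_F$, then $\pi_{i,z}f\in A_{F^{i,z}}$ for all $z$.
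* **(R2)** If $\pi_{i,z}f\in A_{F^{i,z}}$ for more than $p/2$ values of $z$, then $f\in A_F$.

### 3.2 Restriction cancels little

**Lemma 6.** If $S\subseteq V_F$ is small and $i$ is free in $F$, then
$$\mathbb E_{z\in\mathbb F}\,|\pi_{i,z}[S]|\ge\big(1-\tfrac1{500}\big)|S|.$$
In particular, if $S\triangle S'$ is small and $\pi_{i,z}[S]=\pi_{i,z}[S']$ for all $z$, then $S=S'$.

*Proof.* Assume $S\ne\emptyset$. View its elements as polynomials of degree $<q$ in $X=X_i$, with coefficients in a finite-dimensional $\mathbb F$-vector space. Identify that space $\mathbb F$-linearly with an extension field $\mathbb K$ of $\mathbb F$. Then $S\subseteq\mathbb K[X]$, and $\pi_{i,z}$ is still reduction modulo $(X-z)^r$.

For a multilinear $R\in\mathbb K[\xi_0,\dots,\xi_{r-1}]$, write
$$R\langle f\rangle=R(f,f',\dots,f^{(r-1)})\in\mathbb K[X].$$
This polynomial has degree $<rq$. So the conditions $R\langle f\rangle=0$ for $f\in S$ are at most $rq|S|<2^r$ homogeneous linear equations in the $2^r$ coefficients of $R$. Let $R_0$ be a nonzero solution.

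As long as $R_{j-1}$ is nonconstant, let $\xi_t$ be its variable of highest index, and define $R_j$ by
$$R_{j-1}=R_j\,\xi_t+\widehat R_j,\qquad R_j,\widehat R_j\in\mathbb K[\xi_0,\dots,\xi_{t-1}]. \tag{2}$$
The sequence ends with a nonzero constant. For $f\in S$, let $j(f)\ge1$ be the least $j$ with $R_j\langle f\rangle\neq0$. Call $z\in\mathbb F$ *bad for $f$* if it is a root of $R_{j(f)}\langle f\rangle$. Fewer than $rq$ values are bad for $f$.

*Claim.* If $f,g\in S$ are distinct and $z$ is bad for neither, then $\pi_{i,z}f\ne\pi_{i,z}g$.

Suppose the restrictions are equal. Then $R_j\langle f\rangle(z)=R_j\langle g\rangle(z)$ for every $j$. The least $j$ for which this common value is nonzero equals both $j(f)$ and $j(g)$. Fix this $j$, and take $t$ from (2).

Let $e$ be the multiplicity of $z$ as a root of $f-g$, so that $t<r\le e<q<p$. For $t'<t$ we have $f^{(t')}\equiv g^{(t')}$ modulo $(X-z)^{e-t+1}$. By (2),
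$$0=R_{j-1}\langle f\rangle-R_{j-1}\langle g\rangle\equiv R_j\langle f\rangle\cdot(f-g)^{(t)}\pmod{(X-z)^{e-t+1}}.$$
But $R_j\langle f\rangle(z)\neq0$, and $(f-g)^{(t)}$ vanishes to order exactly $e-t$ at $z$, because $e<p$. This contradiction proves the claim.

Let $b_z$ be the number of $f\in S$ for which $z$ is bad. The other $|S|-b_z$ elements have distinct images, and at most $b_z$ of those images can be cancelled. So $|\pi_{i,z}[S]|\ge|S|-2b_z$. Finally, $\mathbb E_z b_z\le rq|S|/p\le|S|/1000$.

The last assertion follows by applying the inequality to $S\triangle S'$. ∎

### 3.3 Gluing one face

**Lemma 7.** Let $(A_F)$ be a robust constraint. Let $G$ be a face with at least three free coordinates, three of which we name $1,2,3$. Suppose that lists $S_{i,z}\subseteq A_{G^{i,z}}$, for $i\in[3]$ and $z\in\mathbb F$, satisfy
$$\pi_{j,y}[S_{i,x}]=\pi_{i,x}[S_{j,y}]\qquad(i\ne j;\ x,y\in\mathbb F). \tag{3}$$
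Suppose also that $M=\sum_{i,z}|S_{i,z}|<2^r/(rq)$. Then there is $S\subseteq A_G$ with $|S|\le M$ and $\pi_{i,z}[S]=S_{i,z}$ for all $i\in[3]$ and $z\in\mathbb F$.

*Proof.* We use induction on $M$. For $M=0$, take $S=\emptyset$. For $M>0$, we will find
$$W\in A_G\ \text{ with }\ \pi_{i,z}W\in S_{i,z}\ \text{ for more than }3p/2\text{ pairs }(i,z). \tag{4}$$

This suffices. Replace each $S_{i,z}$ by $S_{i,z}\triangle\{\pi_{i,z}W\}$. The new lists lie in the allowed sets by (R1), and they satisfy (3) by linearity. More than half of the $3p$ lists lose an element and the rest gain one, so $M$ decreases. Induction gives a set $S'$ for the new lists, and $S=S'\triangle\{W\}$ works.

**Step 1: there are many triangles.** Regard members of different lists as different *vertices*. A member of $S_{i,z}$ has *type* $i$. Put $\theta=1/500$ and $\Lambda=\max_i\mathbb E_x|S_{i,x}|>0$.

For $z=(z_1,z_2,z_3)\in\mathbb F^3$, let $U_z$ be the odd image of $S_{i,z_i}$ under the composite of the two maps $\pi_{j,z_j}$ with $j\ne i$. By (3), $U_z$ does not depend on $i$. Apply Lemma 6 twice, starting from an index $i$ that attains $\Lambda$. This gives
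$$\mathbb E_z|U_z|\ge(1-2\theta)\Lambda .$$

If $t\in U_z$ has exactly one preimage in each of $S_{1,z_1}$, $S_{2,z_2}$ and $S_{3,z_3}$, call the triple of preimages a *triangle over $z$*.

Every $t\in U_z$ has an odd number of preimages in $S_{i,z_i}$. So at most $(|S_{i,z_i}|-|U_z|)/2$ elements of $U_z$ have more than one preimage there. For each $i$, the average of this bound over $z$ is at most $\theta\Lambda$. The total number of triangles is therefore at least
$$(1-5\theta)\Lambda p^3=0.99\,\Lambda p^3. \tag{5}$$

For $i\neq j$, call $f\in S_{i,x}$ and $g\in S_{j,y}$ *compatible* if $\pi_{j,y}f=\pi_{i,x}g$. We need the following property.

> **(U)** If $f\in S_{i,x}$ and $g\in S_{j,y}$ lie in a common triangle, then $g$ is the unique member of $S_{j,y}$ compatible with $f$.

To prove it, let $t\in U_z$ define the triangle. Consider the elements of the set in (3) that restrict to $t$. Since $f$ is the only preimage of $t$ in $S_{i,x}$, the left side of (3) has exactly one such element, namely $\pi_{j,y}f$. Likewise the right side has exactly one, namely $\pi_{i,x}g$. So $f$ and $g$ are compatible. Any $g'\in S_{j,y}$ compatible with $f$ also restricts to $t$, and hence equals $g$.

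**Step 2: choosing a pair.** Consider three classes of objects.

* Vertices of type 2. There are at most $\Lambda p$, and each lies in at most $p^2$ triangles.
* Vertices of type 3. The same bounds hold.
* Pairs of vertices, of types 2 and 3, that lie in a common triangle. By (U) there are at most $\Lambda p^2$, and each lies in at most $p$ triangles.

For each class, let $\rho$ be the stated bound on the number of triangles per object. The class has at most $\Lambda p^3/\rho$ objects, and every triangle contains exactly one of them. Call an object *poor* if it lies in fewer than $0.96\rho$ triangles.

If a class has $u$ poor objects, then (5) gives $0.99\Lambda p^3\le\Lambda p^3-0.04\rho u$. So at most $\rho u\le\Lambda p^3/4$ triangles contain a poor object of that class. Since $3/4<0.99$, some triangle contains no poor object. Let $g$ and $h$ be its vertices of types 2 and 3.

**Step 3: two compatible families.** Define the following vertices whenever the required triangle exists.

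* $f_x\in S_{1,x}$ is the vertex forming a triangle with $g$ and $h$.
* $g_y\in S_{2,y}$ is the vertex lying in a triangle with $h$.
* $h_w\in S_{3,w}$ is the vertex lying in a triangle with $g$.

Each is unique by (U). Since the pair $(g,h)$ is not poor, $f_x$ exists for at least $0.96p$ values of $x$.

Since $h$ is not poor, there are at least $0.96p^2-0.04p^2=0.92p^2$ pairs $(x,y)$ such that $f_x$ exists and $h$ lies in a triangle with first two coordinates $x,y$. By (U), that triangle is $(f_x,g_y,h)$. So $f_x$ and $g_y$ are compatible for all these pairs.

Let $Y$ be the set of $y$ such that $g_y$ exists and is compatible with $f_x$ for at least $2p/3$ values of $x$. Each $y\notin Y$ accounts for more than $p/3$ of the at most $0.08p^2$ remaining pairs. Hence $|Y|\ge0.76p$.

Symmetrically, let $Z$ be the set of $w$ such that $h_w$ exists and is compatible with $f_x$ for at least $2p/3$ values of $x$. Since $g$ is not poor, $|Z|\ge0.76p$.

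Fix $y\in Y$ and $w\in Z$. For at least $p/3\ge q$ values of $x$, the vertex $f_x$ is compatible with both $g_y$ and $h_w$. For each such $x$,
$$\pi_{1,x}\pi_{3,w}g_y=\pi_{2,y}\pi_{3,w}f_x=\pi_{1,x}\pi_{2,y}h_w .$$
By (1),
$$\pi_{3,w}g_y=\pi_{2,y}h_w\qquad\text{for all }y\in Y,\ w\in Z. \tag{6}$$

**Step 4: interpolation.** Choose $Y_0\subseteq Y$ of size $q$. Interpolating in $X_2$ gives $W\in V_G$ with $W|_{X_2=y}=g_y|_{X_2=y}$ for all $y\in Y_0$.

Let $w\in Z$. By (6), $\pi_{3,w}W$ and $h_w$ agree at $X_2=y$ for every $y\in Y_0$. Both have degree $<q$ in $X_2$, so $\pi_{3,w}W=h_w$.

Now let $y\in Y$. For every $w\in Z$,
$$\pi_{3,w}\pi_{2,y}W=\pi_{2,y}h_w=\pi_{3,w}g_y .$$
By (1), $\pi_{2,y}W=g_y$.

Since $|Y|>p/2$, property (R2) gives $W\in A_G$. Since $|Y|+|Z|\ge1.52p$, we have proved (4). ∎

### 3.4 From planes to the whole space

Consider lists $S_F\subseteq A_F$, one for each face of dimension $j$. Call the family **consistent** if any two of these faces that share a subface of dimension $j-1$ have lists with the same odd image on it. Consistency is a system of homogeneous $\mathbb F_2$-linear equations in the indicator vectors of the lists.

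**Theorem 8.** Let $(A_F)$ be a robust constraint, and suppose
$$2(3p)^{c-2}D<2^r/(rq). \tag{7}$$
For every consistent family of lists $S_F\subseteq A_F$ on the planes, each of size at most $D$, there is $S\subseteq A_\star$ with $\pi_F[S]=S_F$ for every plane $F$.

*Proof.* Put $L_j=(3p)^{j-2}D$. Suppose we have a consistent family in dimension $j$, where $2\le j<c$, with lists of size at most $L_j$.

Let $G$ be a face of dimension $j+1$, and name three of its free coordinates $1,2,3$. Lemma 7 gives $S_G\subseteq A_G$ of size at most $3pL_j=L_{j+1}$ such that
$$\pi_{i,z}[S_G]=S_{G^{i,z}} \tag{8}$$
for $i\in[3]$ and all $z$.

Let $i$ be any other free coordinate of $G$. For all $x$ and $z$, consistency gives
$$\pi_{1,x}\big[\pi_{i,z}[S_G]\big]=\pi_{i,z}[S_{G^{1,x}}]=\pi_{1,x}[S_{G^{i,z}}].$$
The set $\pi_{i,z}[S_G]\triangle S_{G^{i,z}}$ has at most $2L_c$ elements, so it is small by (7). By Lemma 6 it is empty.

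Thus (8) holds for every free coordinate of every $G$. In particular, the new lists form a consistent family in dimension $j+1$. Continue to dimension $c$, and take $S=S_\star$. ∎

## 4. Proof of Theorem 3(a)

### 4.1 Parameters

Put
$$c=\lceil5/\alpha\rceil,\qquad t=k^{1/c^2},\qquad r=\lceil t\rceil,\qquad \lambda=\lceil t^{c-1}\rceil,\qquad q=3\lambda,$$
and
$$\delta=\frac1{2c^2},\qquad D=2^{k^\delta}=2^{\sqrt t}.$$
Choose $p$ as in Section 3.1, so $p=O(k^{1/c})$. In this section, implied constants may depend on $c$, and $k_0$ is sufficiently large in terms of $c$. Condition (7) holds because $2rq(3p)^{c-2}D=t^{O(1)}2^{\sqrt t}<2^t$.

Let $H=\{0,\dots,\lambda-1\}\subseteq\mathbb F$ and $b=\lceil m/\lambda^c\rceil$. By repeating literals and clauses, assume that $\varphi$ has exactly $b\lambda^c$ clauses, each with three literals.

Index the clauses by $(u,j)\in H^c\times[b]$, and the literal occurrences by $\Omega=H^c\times[3b]$. Clause $(u,j)$ consists of the occurrences $(u,a)$ with $3j-2\le a\le3j$. Let $\tau(u,a)\in\{0,1\}$ be the value of the variable at $(u,a)$ that makes this literal true. Let $\sigma$ be a permutation of $\Omega$ whose cycles are the sets of occurrences of the individual variables.

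The formula $\varphi$ is satisfiable if and only if some function $P:\Omega\to\mathbb F$ satisfies
$$P\circ\sigma=P,\qquad\prod_{a=3j-2}^{3j}\big(P(u,a)-\tau(u,a)\big)=0\quad\text{for all }(u,j). \tag{9}$$
Indeed, such a $P$ gives each variable a single value and gives each clause a true literal. Variables whose value lies outside $\{0,1\}$ can be set arbitrarily. The converse is immediate.

### 4.2 Routing

In polynomial time we can write $\sigma=\sigma_1\circ\dots\circ\sigma_{2c+1}$, where each permutation $\sigma_\ell$ changes only one of the $c+1$ coordinates of $\Omega$. This is the classical Clos–Beneš construction, which we recall.

Consider a permutation of a product $U\times U'$. For each move $(u,u')\mapsto(w,w')$, draw an edge from $u'$ to $w'$ between two copies of $U'$. The resulting bipartite multigraph is $|U|$-regular, so it has a proper edge colouring with colour set $U$. Route a move of colour $\chi$ as
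$$(u,u')\mapsto(\chi,u')\mapsto(\chi,w')\mapsto(w,w').$$
All three stages are permutations, and the outer two change only the first coordinate. For each $\chi$, the middle stage is a permutation of $U'$. Decompose these recursively, using the same order of coordinates for every $\chi$.

### 4.3 A system of polynomial identities

The unknowns are polynomials in $X_1,\dots,X_c$ of degree $<q$ in each variable. The *extension* of a function on $H^c$ is its interpolating polynomial of degree $<\lambda$ in each variable.

The main unknowns are $P_{\ell,a}$, for $0\le\ell\le2c$ and $a\in[3b]$. We write $P_{2c+1,a}$ for $P_{0,a}$. They define functions $P_\ell(u,a)=P_{\ell,a}(u)$ on $\Omega$. We form three kinds of *test expressions*.

1. For each $j\in[b]$, take
$$\prod_{a=3j-2}^{3j}(P_{0,a}-\tau_a),$$
where $\tau_a$ is the extension of $\tau(\cdot,a)$.

2. If $\sigma_\ell$ changes only the last coordinate, take for each $a$
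$$P_{\ell,a}-\sum_{a'\in[3b]}M_{\ell,a,a'}\,P_{\ell-1,a'}.$$
Here $M_{\ell,a,a'}$ is the extension of the indicator, as a function of $u$, that $\sigma_\ell(u,a)=(u,a')$.

3. Otherwise $\sigma_\ell$ changes only some coordinate $i\le c$. For each $a$ and each $w\in H$, introduce unknowns $R_{\ell,a,w}$ and $R'_{\ell,a,w}$, and impose
$$\frac{\partial R_{\ell,a,w}}{\partial X_i}=0,\qquad P_{\ell-1,a}-R_{\ell,a,w}-(X_i-w)R'_{\ell,a,w}=0. \tag{10}$$
Since $q<p$, these identities force $R_{\ell,a,w}=P_{\ell-1,a}|_{X_i=w}$. Take for each $a$ the expression
$$P_{\ell,a}-\sum_{w\in H}M_{\ell,a,w}\,R_{\ell,a,w}.$$
Here $M_{\ell,a,w}$ is the extension of the indicator that coordinate $i$ of $\sigma_\ell(u,a)$ equals $w$.

Let $\zeta(X)=\prod_{w\in H}(X-w)$. For each test expression $E$, introduce unknowns $Q_{E,1},\dots,Q_{E,c}$ and impose
$$E-\sum_{i=1}^c\zeta(X_i)\,Q_{E,i}=0. \tag{11}$$
The total number of unknown polynomials is $B=O(b\lambda)$.

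**Lemma 9.** The identities (10) and (11) have a common solution in $V_\star$ if and only if $\varphi$ is satisfiable.

*Proof.* In a solution, every test expression vanishes on $H^c$. The expressions of kinds 2 and 3 give $P_\ell=P_{\ell-1}\circ\sigma_\ell$ for all $\ell$, so $P_0=P_0\circ\sigma$. Together with the expressions of kind 1, this shows that $P_0$ satisfies (9).

Conversely, let $P$ satisfy (9). Put $P_0=P$ and $P_\ell=P_{\ell-1}\circ\sigma_\ell$, and take extensions. Solve (10) by substitution and division. Each test expression $E$ now vanishes on $H^c$ and has degree at most $3(\lambda-1)<q$ in each variable.

Divide $E$ successively by $\zeta(X_1),\dots,\zeta(X_c)$. The quotients have degree $<q$ in each variable. The final remainder has degree $<\lambda$ in each variable and vanishes on $H^c$, so it is zero. This solves (11). ∎

Let $A_F$ be the set of $f\in V_F$ for which all left sides of (10) and (11), evaluated on $f$, vanish at every point of $F$.

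**Lemma 10.** The family $(A_F)$ is a robust constraint, and $A_\star$ is the set of solutions of (10) and (11).

*Proof.* The left sides involve only the unknowns and their first partial derivatives. Since $r\ge2$, the tuples $f$ and $\pi_{i,z}f$ have the same values and the same first partial derivatives at every point $u$ with $u_i=z$. So $\pi_{i,z}f\in A_{F^{i,z}}$ exactly when the left sides, evaluated on $f$, vanish at all points of $F^{i,z}$. This gives (R1).

For any $f\in V_F$, each left side has degree $<3q<p/2$ in each free variable. Under the hypothesis of (R2), it has more than $p/2$ zeros on every line of $F$ in direction $i$. So it vanishes on all these lines, which gives (R2).

By the same degree bound, a left side evaluated on $f\in V_\star$ vanishes on all of $\mathbb F^c$ only if it is the zero polynomial. ∎

### 4.4 The code

The coordinates $1,\dots,N$ are the pairs $(F,f)$, where $F$ is a plane and $f\in A_F$. A binary vector thus specifies a list $S_F\subseteq A_F$ for each plane. The parity checks require that the lists be consistent, and that coordinate $0$ equal $|S_{F_0}|\bmod2$ for one fixed plane $F_0$.

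**Completeness.** If $\varphi$ is satisfiable, take $W\in A_\star$ and put $S_F=\{\pi_FW\}$. These lists are consistent, and coordinate $0$ equals 1. The number of other nonzero coordinates is the number of planes, which is
$$\binom c2p^{c-2}=O(k^{1-2/c})\le k/2 .$$

**Soundness.** Consider a nonzero codeword of weight at most $D$. Some list is nonempty, since otherwise coordinate $0$ would also vanish. Theorem 8 gives $S\subseteq A_\star$ with $\pi_F[S]=S_F$ for every plane. Hence $S\ne\emptyset$, and $\varphi$ is satisfiable by Lemmas 9 and 10.

**Length and time.** For a plane $F$ we have $|V_F|=p^{Bq^2r^{c-2}}$. Summing over planes,
$$\log\sum_F|V_F|=O(b\lambda^3r^{c-2}\log k)=O(b\,t^{4c-5}\log k).$$
Since $\lambda^c\ge k^{1-1/c}$ and $m\ge k$, we have $b\le2m/k^{1-1/c}$. Also $t^{4c}=k^{4/c}$ and $t^{-5}\log k\to0$. So for $k\ge k_0$,
$$\log N\le\log\sum_F|V_F|\le m/k^{1-5/c}\le m/k^{1-\alpha}.$$
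Membership in $A_F$ and the restriction maps can be computed in time $\mathrm{poly}(m)$. Enumerating the sets $V_F$ therefore produces all coordinates and parity checks within the claimed time. ∎

## 5. Proof of Theorem 3(b)

Take $c=3$ and $q=\kappa r$, and choose $p$ as in Section 3.1. There are $3p$ planes. Put
$$b=\lceil q^{-3}\log_pv\rceil,\qquad B=\kappa b,\qquad D=2^{r/2}.$$
The assumption $2^{r/2}>\kappa r^2$ says that $D<2^r/(rq)$.

Using base-$p$ digits as coefficients, encode each graph vertex $u$ injectively as a $b$-tuple $\tilde u$ of trivariate polynomials of degree $<q$ in each variable. Write $f\in V_F$ as $(f_1,\dots,f_\kappa)$, in blocks of $b$ polynomials.

For each pair $e=(i,j)$ with $1\le i<j\le\kappa$, and each ordered pair $a=(u,u')$ of adjacent vertices, define
$$A_F^{e,a}=\{f\in V_F:\ f_i=\pi_F\tilde u,\ \ f_j=\pi_F\tilde u'\}.$$
For fixed $e$ and $a$ this is a robust constraint: (R1) is immediate, and (R2) follows from (1).

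A codeword consists of lists $S_F^{e,a}\subseteq A_F^{e,a}$, for all $e$, $a$ and planes $F$, together with coordinate $0$. We impose three kinds of linear conditions.

1. For each $e$ and $a$, the family $(S_F^{e,a})_F$ is consistent.
2. For each plane $F$, the symmetric difference $\triangle_aS_F^{e,a}$ is the same set for all $e$.
3. Coordinate $0$ is the parity of the size of this set at one fixed plane.

For a plane $F$ we have $|V_F|=p^{\kappa bq^2r}=p^{bq^3}\le v\,p^{q^3}$. Therefore
$$N\le\kappa^2v^2\cdot3p\cdot v\,p^{q^3}=v^3\,2^{O((\kappa r)^4)}.$$
The parity checks can be written down in time polynomial in this bound.

**Completeness.** Let $u_1,\dots,u_\kappa$ be a clique, and let $W=(\tilde u_1,\dots,\tilde u_\kappa)$. For $e=(i,j)$, put $S_F^{e,a}=\{\pi_FW\}$ if $a=(u_i,u_j)$, and $S_F^{e,a}=\emptyset$ otherwise. All conditions hold with coordinate $0$ equal to 1. The remaining weight is $\binom\kappa2\cdot3p\le3000\kappa^3r^2$.

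**Soundness.** Consider a nonzero codeword of weight at most $D$. Apply Lemma 7 with $G=\star$ to each pair $(e,a)$. We obtain sets $S^{e,a}\subseteq A_\star^{e,a}$ such that
$$\pi_F[S^{e,a}]=S_F^{e,a}\ \text{ for all planes }F,\qquad\sum_{e,a}|S^{e,a}|\le D.$$
At least one of these sets is nonempty.

For fixed $e$, the sets $A_\star^{e,a}$ are pairwise disjoint. So the union $S^e=\bigcup_aS^{e,a}$ is also their symmetric difference, and some $S^e$ is nonempty.

By condition 2, $\pi_F[S^e]=\pi_F[S^{e'}]$ for all $e,e'$ and all planes $F$. The set $S^e\triangle S^{e'}$ has at most $D$ elements, so Lemma 6 gives $S^e=S^{e'}$.

Hence a single tuple $W$ lies in $S^e$ for every $e$. For all $i<j$, its blocks $W_i$ and $W_j$ encode adjacent vertices. The encoding is injective, so the graph has a $\kappa$-clique. ∎
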